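# A one-pass (1/2 − ε)-approximation for submodular knapsack in near-linear memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic single-pass streaming algorithm that maximizes a monotone submodular function under a knapsack constraint with approximation ratio 1/2 − ε. It never exceeds the budget K, and for fixed ε it uses O(K log² K) memory. The best previous single-pass ratio was 2/5 − ε. Ratios above 1/2 are known to be impossible, so the single-pass threshold is exactly 1/2.

## 1. Introduction

Items arrive one at a time in adversarial order. Item $e$ has a real cost $c(e)\in[1,K]$, and a set $S$ is *feasible* if $c(S)\le K$. The objective $f$ is nonnegative, monotone and submodular, and OPT is its maximum over feasible sets. The algorithm knows $K$. It may evaluate $f$ on any set made of stored items and the arriving item. Memory is counted in stored items and numbers.

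### Previous results

For unit costs, one pass gives $1/2-\varepsilon$ [1]. Feldman, Norouzi-Fard, Svensson and Zenklusen [2] proved that this is optimal: guaranteeing $1/2+\varepsilon$ on streams of length $M$ requires memory $\Omega(\varepsilon M/K^3)$, even if infeasible sets may be queried.

For general costs and memory near-linear in $K$, the known ratios are as follows.

| Reference | Ratio | Passes |
|---|---|---|
| Yu, Xu, Cui [3] | 1/3 − ε | 1 |
| Huang, Kakimura, Yoshida [4] | 4/11 − ε | 1 |
| Huang, Kakimura [5] | 2/5 − ε | 1 |
| Huang, Kakimura [6]; Avdiukhin, Yaroslavtsev, Zhou [7] | 1/2 − ε | O(1/ε) |
| **This paper** | **1/2 − ε** | **1** |

To my knowledge, the single-pass gap between 2/5 and 1/2 has been open since 2019. The unit-cost threshold does not extend to every natural constraint. For partition matroids, a recent preprint rules out ratios above 0.31857 in near-linear memory [8].

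### The result

**Theorem 1.** For every $\varepsilon>0$ there is a deterministic single-pass algorithm that returns a feasible set of value at least $(1/2-\varepsilon)\,\mathrm{OPT}$. It uses memory $C_\varepsilon K\log^2(2K)$ and makes at most $C_\varepsilon K\log(2K)$ queries per item, where $C_\varepsilon=2^{\mathrm{poly}(1/\varepsilon)}$. For fixed $\varepsilon$ it runs in polynomial time.

By [2], the constant 1/2 cannot be improved. The algorithm is not meant to be practical: $C_\varepsilon$ is very large, and some queries are to infeasible sets.

### Ideas

Our first step resembles, and takes its name from, the *balance point* technique that Lavi, Shachnai and Talgam-Cohen [9] introduced for online contracts. Their principal's utility is a downward parabola in the amount spent on agents of a given quality. They hire up to its peak, which moves as the team changes, and show that this beats a fixed budget threshold.

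In Section 3 we give the streaming algorithm such a utility, namely $f(S)-\lambda\max(z,0)^2$. Here $z$ measures how far its spending is ahead of the optimum's. Items of marginal value $q$ per unit cost are then worth buying up to the balance point $z=q/(2\lambda)$. This yields ratio 1/2 with a small overspend.

The overspend must then be removed. The hard case is an optimum with a few expensive items and a very cheap but valuable remainder. Section 4 shows that if the expensive items have three separated cost levels, budget can be saved without falling below 1/2. Section 5 shows that with at most two levels, only one cost parameter must be guessed finely. This is what keeps the memory near-linear.

We also use three known ideas: guessing OPT in parallel [1], taking the first item that resembles an optimal item [10], and storing more candidates than a solution can hold [2].

## 2. Setup

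Subtracting $f(\emptyset)$, assume $f(\emptyset)=0$. Write $S+e=S\cup\{e\}$ and $f(A\mid S)=f(A\cup S)-f(S)$. Fix an integer $k\ge100$ with $k=\Theta(1/\varepsilon)$, and put $\delta=k^{-6}$. Let $\lfloor x\rfloor_\delta$ be $x$ rounded down to a multiple of $\delta$. All constants in $O(\cdot)$ are absolute.

A *thread* is a deterministic one-pass procedure with hard-wired parameters, called its *advice*. The algorithm runs one thread for every possible advice and returns the best feasible output. In the analysis we may therefore choose the advice with knowledge of the whole stream. A thread that has not finished when the stream ends outputs nothing.

**Proposition 2.** Suppose $0\le f\le1$. There is a family of threads, depending only on $K$ and $k$, with the following properties.

1. Each thread has a scale $\sigma\in\{1,2,4,\dots\}$ with $\sigma<2K$. There are at most $2^{\mathrm{poly}(k)}K/\sigma$ threads of scale $\sigma$.
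2. Such a thread uses memory $\mathrm{poly}(k)\,\sigma$, makes $\mathrm{poly}(k)$ queries per item, and outputs $\mathrm{poly}(k)$ sets.
3. For every stream and every feasible set $O$ in it, some output is feasible and has value at least $f(O)/2-O(1/k)$.

**Proof of Theorem 1 from Proposition 2.** Assume $\mathrm{OPT}>0$. Let $\mu$ be the largest singleton value seen so far, including the current item. For each power of two $V\in[\mu,2kK\mu]$, run the family on the monotone submodular function $\min(f,V)/V$. Start this copy when $V$ enters the interval, and discard it when $V$ leaves. At most $O(\log(kK))$ copies are alive at once, which gives the resource bounds.

Let $V$ be the least power of two with $V\ge\mathrm{OPT}$. Feasible sets have at most $K$ items, so at the end $\mu\le V\le2K\mu$, and this copy is alive. Each item it missed has value below $V/(2kK)$. Its stream therefore contains a feasible $O$ with $f(O)\ge\mathrm{OPT}-V/(2k)$. Since $V\le2\,\mathrm{OPT}$, property 3 gives ratio $1/2-O(1/k)$. ∎

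### Single steps

Suppose a thread holds a set $S$, an item $o$ is still to arrive, and the thread knows a *cap* $\hat c(o)\ge c(o)$. A *single step for $o$* uses the advice $\tau=\lfloor f(S+o)\rfloor_\delta$. It adds to $S$ the first arriving item $e$ with $c(e)\le\hat c(o)$ and $f(S+e)\ge\tau$.

Since $o$ qualifies, $e$ arrives no later than $o$. Also $f(o\mid S)\le f(e\mid S)+\delta$. By submodularity and monotonicity, every set $R$ satisfies

$$f(S+e)+f((S+e)\cup R)\ \ge\ f(S)+f(S\cup R+o)-\delta. \tag{1}$$

## 3. Buying up to the balance point

**Lemma 3.** Let $H$ and $L$ be disjoint sets of items with $|H|<k$ and $c(L)\le B$. Suppose a thread is given $B>0$ and caps for the items of $H$. With $\mathrm{poly}(k)$ further advice bits it finds a set $S$ with

$$c(S)\le \hat c(H)+c(L)+2B/k^2,\qquad f(S)\ge f(H\cup L)/2-O(1/k).$$

For every advice, its memory is $\mathrm{poly}(k)+O(B)$.

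**Proof.** Measure costs in units of $B$. Put $\beta=k^{-5}$ and $\lambda=k^4$, so that $\delta=\lambda\beta^2$. Write $z_+=\max(z,0)$ and $\Pi(z)=\lambda z_+^2$.

*Segments.* Call an item *big* if it lies in $H$, or if it lies in $L$ and costs more than $\beta$. The cap of a big item of $L$ is its cost rounded up to a multiple of $\beta^2$.

Cut $H\cup L$, in arrival order, into segments. Each big item is a segment. The other items form *blocks*: a block is closed when its cost reaches $\beta$, when the next item is big, or when no item remains. There are at most $3/\beta$ blocks and at most $5/\beta$ segments. For a block $P$, let $w(P)\le2\beta$ be its cost rounded up to a multiple of $\beta^2$. Then $\sum_Pw(P)\le2$.

*The thread.* It starts with $S=\emptyset$ and $z=0$, and runs one phase per segment. The advice lists the phases with their parameters.

- For a big item, the phase is a single step.
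- For a block $P$, the parameters are $w(P)$ and a target $\tau$. The thread accepts an arriving item $e$ exactly when this does not lower its utility $f(S)-\Pi(z)$, that is, when
$$f(e\mid S)\ge\Pi(z+c(e))-\Pi(z).$$
On acceptance, $e$ joins $S$ and $z$ increases by $c(e)$. The phase ends as soon as $f(S)\ge\tau$, possibly immediately. Then $z$ decreases by $w(P)$.

To choose $\tau$, imagine running the phase without a stopping rule. Let $(S',z')$ be the state just after the last item of $P$, and set $\tau=\lfloor f(S')\rfloor_\delta$. By induction, each phase starts before its segment begins and ends no later than the segment's last item.

*Cost.* For every advice, $\Pi(z)\le f(S)\le1$ holds throughout, so $z\le k^{-2}$. Block phases therefore spend at most $\sum_Pw(P)+k^{-2}$. In the original units this is $O(B)$, which bounds the memory because each item costs at least 1. For the correct advice, rounding adds at most $4\beta\le k^{-2}$. The cost bound follows.

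*Value.* Let $R$ be the union of the segments whose phases have not ended, and let

$$\Psi=f(S)+f(S\cup R)-\Pi(z).$$

Initially $\Psi=f(H\cup L)$, and finally $\Psi\le2f(S)$. A single step lowers $\Psi$ by at most $\delta$, by (1). An acceptance in a block phase does not lower it.

It remains to consider the end of a block phase. Let $(S,z)$ be the state just before $z$ is decreased, and put $w=w(P)$. We have $S\subseteq S'$ and

$$\Pi(z')-\Pi(z)\le f(S')-f(S)\le\delta=\lambda\beta^2,$$

so $z'_+\le z_++\beta$. Each $o\in P\setminus S'$ was rejected in the imagined run. Hence $f(o\mid S')\le2\lambda(z'_++\beta)c(o)$, and

$$f(P\mid S)\le\delta+2\lambda(z_++2\beta)w.$$

By convexity, $\Pi(z)-\Pi(z-w)\ge2\lambda(z_+-2\beta)w$. Removing $P$ from $R$ and decreasing $z$ thus lowers $\Psi$ by at most $\delta+8\lambda\beta w$.

The total loss is at most $5\delta/\beta+16\lambda\beta=21/k$. ∎

## 4. Saving budget with three cost levels

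**Lemma 4.** Let $H$ be a set of fewer than $k$ items whose caps are given to the thread. Suppose $H$ is partitioned, by increasing cap, into three nonempty levels: low, middle and high. Suppose all caps are at least $\gamma$, and caps in different levels differ by at least $\gamma$.

With $\mathrm{poly}(k)$ further advice bits and $\mathrm{poly}(k)$ memory, the thread outputs $\mathrm{poly}(k)$ sets. For every set $W$, one output $Y$ satisfies

$$c(Y)\le\hat c(H)-\gamma,\qquad f(Y\cup W)\ge f(H\cup W)/2-O(1/k).$$

The proof occupies the rest of this section.

### 4.1 Reduction to at most 13 items

In arrival order, $H$ has a suffix $o_1,\dots,o_n$ of one of four shapes. In shapes II–IV we have $3\le n\le12$.

- **I.** $n=13$.
- **II.** $o_1$ is low, and no other item is low.
- **III.** $o_2$ is low, while $o_1$ and some $o_j$ with $j>2$ are not low.
- **IV.** $o_1,o_2$ are middle and high in some order, and $o_n$ is low.

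To see this, take the shortest suffix that meets all three levels. If it has at least 13 items, we get shape I. Otherwise, note that its first item is the only one of its level. If that item is low, we get shape II. If not, consider the first low item. When some non-low item follows it, starting one position before it gives shape III. When none does, the whole suffix has shape IV.

The thread makes single steps for the items of $H$ before this suffix, obtaining a set $S$. Put $g=f(\cdot\mid S)$ and $G=g(W\cup\{o_1,\dots,o_n\})$. By (1),

$$2f(S)+G\ge f(H\cup W)-k\delta .$$

It therefore suffices to output $Y=S\cup X$ for a set $X$ with

$$c(X)\le\sum_{i=1}^n\hat c(o_i)-\gamma,\qquad g(X\cup W)\ge G/2-O(1/k). \tag{2}$$

### 4.2 Proxies

The thread fills lists $P_1,P'_1,\dots,P_n,P'_n$ in this order, each with $k$ entries. The next entry of $P_i$ or $P_i'$ is the first item $e$ such that $c(e)\le\hat c(o_i)$ and

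$$g(Z+e)\ge\lfloor g(Z+o_i)\rfloor_\delta\quad\text{for every set }Z\text{ of at most 64 earlier entries.}$$

The right-hand sides are advice, and they take $\mathrm{poly}(k)$ bits in total. Each search after the first begins at the most recently chosen item, so entries may repeat. Since $o_i$ always qualifies, both its lists are complete by the time $o_i$ has been processed. Each entry $e$ satisfies

$$g(o_i\mid Z)\le g(e\mid Z)+\delta \tag{3}$$

for all the sets $Z$ above. The thread outputs $S\cup X$ for every set $X$ of at most 13 entries.

**Lemma 5.** There is $\eta=O(1/k)$ with the following property. Let $p$ be a uniformly random entry of a list for $o$. Let $X$ be a set of at most 13 entries of earlier lists, and let $R$ be any set. Put

$$v=g(X),\quad x=\mathbb E\,g(p\mid X),\quad y=g(X\cup R),$$
$$h=g(X\cup R+o),\quad h'=\mathbb E\,g(X\cup R+p).$$

Then $h'\ge y\ge h-x-\eta$. Moreover, for every integer $2\le t\le51$,

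$$h'+x-h\ \ge\ \frac{2\big((t+1)x-(h-v)\big)}{t(t+1)}-\eta .$$

**Proof.** By submodularity and (3), $h\le y+g(o\mid X)\le y+x+\delta$. This gives the first claim.

Take $t$ consecutive entries $q_1,\dots,q_t$ of the list, and let $A_j=X\cup\{q_1,\dots,q_j\}$. For $0\le j<t$, monotonicity, submodularity and (3) give

$$h\le g(A_j\cup R)+g(q_{j+1}\mid A_j)+\delta.$$

Sum over $j$. The marginals telescope to $g(A_t)-v\le g(A_t\cup R)-v$. Hence

$$th\le\sum_{j=0}^tg(A_j\cup R)-v+t\delta\le(t+1)y+\sum_{j=1}^t(t+1-j)\,g(q_j\mid X\cup R)-v+t\delta .$$

Average over all $k-t+1$ choices of consecutive entries. The distribution of each $q_j$ is within total variation distance $t/k$ of that of $p$. With $\Gamma=t(t+1)/2$, we obtain

$$th\le(t+1)y+\Gamma(h'-y)-v+O(1/k).$$

Since $\Gamma\ge t+1$, we may substitute $y\ge h-x-\delta$. Rearranging gives $\Gamma(h'+x-h)\ge(t+1)x-(h-v)-O(1/k)$. ∎

### 4.3 Runs

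The randomness below is used only in the analysis. Choose $p_i\in P_i$ and $p_i'\in P_i'$ uniformly and independently. Start with $X=\emptyset$ and all of $o_1,\dots,o_n$ pending. Let $R$ always be the union of $W$ and the pending items. There are three moves:

- **add$(i)$** puts $p_i$ into $X$.
- **swap$(i)$** puts $p_i$ into $X$, or $p_i'$ if add$(i)$ was made, and $o_i$ stops being pending.
- **drop$(i)$** only makes $o_i$ stop being pending.

An *admissible run* treats $1,\dots,n$ in order, dropping exactly one index $i$ and swapping all the others. It may also make one move add$(\ell)$, just before swap$(\ell)$, provided $o_\ell$ has a lower level than $o_i$. If $i=n$, the drop may be made *early*, just before index $n-1$ is treated.

Every outcome $X$ of an admissible run has at most 13 entries and satisfies the cost bound in (2).

Along a run, define

$$v=\mathbb E\,g(X),\qquad h=\mathbb E\,g(X\cup R)+\eta\cdot(\text{number of moves so far}).$$

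The inequalities of Lemma 5 are linear, so they hold in expectation over $X$. The last term of $h$ absorbs their errors. We get three exact rules.

- add$(i)$ raises $v$ by $\mathbb E\,g(p_i\mid X)$ and does not lower $h$.
- drop$(i)$ leaves $v$ unchanged and lowers $h$ by at most $\mathbb E\,g(p_i\mid X)$.
- A swap does not lower $h+v$. If it raises $v$ by $x$, then for each $2\le t\le51$ it raises $h+v$ by at least
$$\frac{2\big((t+1)x-(h-v)\big)}{t(t+1)}, \tag{4}$$
where $h$ and $v$ are taken before the move.

A run has at most 14 moves. So (2) follows if some admissible run ends with $h\ge G/2$. **Suppose none does.** Then $G>0$. The rules are homogeneous, so rescale to $G=2$. Now every run starts at $(v,h)=(0,2)$, and every admissible run ends with $v\le h<1$.

When $m$ swaps remain, put

$$\Phi=\frac{(m+1)h+mv}{2m+1}.$$

A swap does not lower $\Phi$. Indeed, if it raises $v$ by $x$ and $h+v$ by $D$, then $\Phi$ changes by

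$$\frac1{2m-1}\Big(mD-x+\frac{h-v}{2m+1}\Big),$$

which is nonnegative by (4) with $t=2m$. At the end of an admissible run, $\Phi=h<1$.

We now derive a contradiction for each shape.

### 4.4 Shapes I and II

Call a state *open* if the following hold:

- no drop has been made;
- the last $r\ge2$ indices are untreated, and all earlier ones have been swapped;
- dropping any one of these $r$ indices and swapping the rest completes an admissible run.

In an open state put $N=1-v>0$, $s=h+v-2\ge0$ and $\rho=s/N$. Let $x=\mathbb E\,g(p_i\mid X)$, where $i$ is the next index.

After drop$(i)$ we must have $\Phi<1$, so $r(h-x)+(r-1)v<2r-1$. After swap$(i)$ we must have $v+x<1$. These two facts say

$$s+N/r<x<N. \tag{5}$$

Thus $\rho<1-1/r$. In particular, **$\rho<1/2$ when $r=2$.**

If $r\ge3$, then swap$(i)$ leads to an open state with $r-1$ untreated indices. Denote its parameters by primes. Apply (4) with $t=4r-1$, using $h-v=s+2N$ and (5). This gives

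$$s'>s\Big(1+\frac1{2r}\Big)+\frac N{r(4r-1)},\qquad 0<N'<N\Big(1-\frac1r-\rho\Big).$$

Therefore

$$\rho'>\frac{(r+\frac12)\rho+\frac1{4r-1}}{r-1-r\rho}. \tag{6}$$

The right side is increasing in $\rho$ on $[0,1-1/r)$.

**Shape I.** The initial state is open, with $r=13$ and $\rho=0$. Swap repeatedly. Each lower bound below follows from the preceding one by (6).

| $r$ | 12 | 11 | 10 | 9 | 8 | 7 | 6 | 5 | 4 | 3 | 2 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\rho>$ | .0016 | .0037 | .0066 | .0106 | .0163 | .0248 | .038 | .06 | .1 | .19 | .52 |

The last entry contradicts $\rho<1/2$.

**Shape II.** In the initial state, (5) gives $x>1/n$. Make the moves add$(1)$ and swap$(1)$. Now $s>1/n$ and $N<1-1/n$. Every later item has a higher level than $o_1$, so this state is open, with $r=n-1$ and $\rho>1/r$. By (6), $\rho>1/r$ implies $\rho'>1/(r-1)$. We reach $r=2$ with $\rho>1/2$, a contradiction.

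### 4.5 Shapes III and IV

Define

$$x_i=\mathbb E\,g(p_i\mid\{p_1,\dots,p_{i-1}\}),\qquad x_*=\mathbb E\,g(p_n\mid\{p_1,\dots,p_{n-2}\}).$$

With $m_i=n-i$, define also

$$b_i=\frac{2m_i+1}{m_i+1},\qquad a_i=\frac{(2n-1)x_i}{b_i},\qquad a_*=\frac{(2n-1)x_*}{3/2}.$$

Note that $b_i\ge b_{n-1}=3/2$ for $i<n$.

Along an admissible run, the quantity $(2n-1)(\Phi-1)$ starts at 1 and ends negative. Swaps do not lower it. The other moves act as follows.

- At drop$(i)$, the set $X$ contains $p_1,\dots,p_{i-1}$. So the quantity falls by at most $a_i$. At an early drop it falls by at most $a_*$.
- At add$(\ell)$, the set $X$ is contained in $\{p_1,\dots,p_{\ell-1}\}$. So $v$ rises by at least $x_\ell$. The number of remaining swaps is $m_\ell+1$ if $\ell>i$, and $m_\ell$ if $\ell<i$, where $i$ is the dropped index.

It follows that $a_i>1$ for all $i$. Moreover, whenever $o_\ell$ has a lower level than $o_i$,

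$$a_i-1>\begin{cases}\dfrac{2m_\ell+1}{2m_\ell+3}\,a_\ell&\text{if }\ell>i,\\[2mm]\dfrac{m_\ell}{m_\ell+1}\,a_\ell&\text{if }\ell<i.\end{cases} \tag{7}$$

For $i=n$, both statements also hold with $a_*$ in place of $a_i$.

The runs that drop $n$ or $n-1$ and make no add end with $v<1$. Hence

$$x_1+\dots+x_{n-2}+\max(x_{n-1},x_*)<1. \tag{8}$$

Let $\mathcal H_n=1+\frac12+\dots+\frac1n$. Since $\sum_{i<n}b_i=2n-1-\mathcal H_n$, inequality (8) is equivalent to

$$\Delta:=\sum_{i\le n-2}b_i(a_i-1)+\tfrac32\big(\max(a_{n-1},a_*)-1\big)<\mathcal H_n. \tag{9}$$

Every term of $\Delta$ is positive.

**Shape III with $n\ge4$.** Apply (7) with $\ell=2$. The first term of $\Delta$ exceeds $(2n-3)/n$. The later non-low item $o_j$ makes another term exceed $\frac32\cdot\frac{n-2}{n-1}$, where we use $a_*$ if $j=n$. So

$$\Delta>F(n):=\frac72-\frac3n-\frac3{2(n-1)}.$$

This contradicts (9), as the following table shows.

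| $n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|
| $F(n)\ge$ | 2.25 | 2.52 | 2.70 | 2.82 | 2.91 | 2.97 | 3.03 | 3.07 | 3.113 |
| $\mathcal H_n\le$ | 2.09 | 2.29 | 2.45 | 2.60 | 2.72 | 2.83 | 2.93 | 3.02 | 3.104 |

**Shape III with $n=3$.** By (7), $a_1>8/5$, so $x_1>8/15$. After swap$(1)$ the state is open, with $N=1-x_1$. Rule (4) with $t=6$ gives $s\ge(7x_1-2)/21$. Hence

$$s-\frac N6\ge\frac{x_1}2-\frac{11}{42}>0.$$

By (5), $x_2>s+N/2>2N/3$.

In this state one swap remains, so $\Phi=1+(2s+N)/3$. Continue with the early drop$(3)$, then add$(2)$ and swap$(2)$. This run is admissible, so $2s+N-2x_*+x_2<0$. Thus

$$x_*>s+N/2+x_2/2>N=1-x_1,$$

which contradicts (8).

**Shape IV.** Let $\alpha$ be the value $a_i$ of the middle item among $o_1,o_2$. Its term in $\Delta$ is at least $\frac32(\alpha-1)$. By (7), the term of the high item exceeds $\alpha(2n-3)/n$, in either order of the two. These two terms therefore sum to more than

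$$\tfrac32(\alpha-1)+\alpha(2-3/n).$$

Applying (7) with $\ell=n$ gives $\alpha>4/3$. For $n=3$ we get $\Delta>11/6=\mathcal H_3$, contradicting (9).

For $n\ge4$ there are two cases.

- If $o_{n-1}$ is not low, then (7) with $\ell=n$ shows that its term exceeds $1/2$. So $\Delta>1+\frac43(2-3/n)$.
- If $o_{n-1}$ is low, then (7) with $\ell=n-1$ gives $\alpha>8/5$. So $\Delta>\frac9{10}+\frac85(2-3/n)>1+\frac43(2-3/n)$.

In both cases $\Delta>11/3-4/n>F(n)>\mathcal H_n$, contradicting (9).

Every shape leads to a contradiction, so (2) holds. This proves Lemma 4. ∎

## 5. Proof of Proposition 2

Fix a feasible set $O$. Let $c_1\ge c_2\ge\cdots$ be its costs, padded with zeros. Define

$$d_i=c_i-c_{i+1}\quad(1\le i<k),\qquad T=\sum_{i\ge k}c_i,\qquad u=\max\{T,\ K-c(O)\}.$$

Let $d^*$ be the third largest of the gaps $d_i$, counted with multiplicity. Let $\sigma$ be the least power of two with $\sigma\ge\max\{1,u,d^*\}$. Then $\sigma<2K$. Put $\omega=k^{-4k}$ and $\theta=\omega/k^3$.

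### 5.1 Guessing the caps

**Claim.** For each $\sigma$ there is a list of at most $2^{\mathrm{poly}(k)}K/\sigma$ vectors, independent of the stream, with the following property. For every $O$ of scale $\sigma$, some vector $\hat c$ in the list satisfies

$$c_i\le\hat c_i\le c_i+\theta\sigma\qquad(1\le i<k).$$

**Proof.** We have the identity

$$K=(K-c(O))+T+(k-1)c_k+\sum_{i<k}i\,d_i. \tag{10}$$

The numbers $K-c(O)$, $T$, $c_k$, and all gaps except the two largest lie in $[0,\sigma]$. Guess the indices of the two largest gaps. Guess the other $k$ numbers to within $\zeta=\theta\sigma/k^4$. This gives $2^{\mathrm{poly}(k)}$ possibilities.

Next guess one of the two largest gaps to within $\zeta$. This gives at most $K/\zeta+1$ possibilities. Equation (10) now determines the remaining gap to within $k^2\zeta$.

Each $c_i=c_k+d_i+\dots+d_{k-1}$ is then known to within $(k+k^2)\zeta\le\theta\sigma/2$. Add $\theta\sigma/2$ to each estimate. ∎

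A thread of scale $\sigma$ receives one vector from this list, the name of one of the three cases below, and $\mathrm{poly}(k)$ further bits. This gives property 1. The correct vector provides caps for the $k-1$ most expensive items of $O$. In total, these caps exceed the true costs by at most

$$k\theta\sigma=\omega\sigma/k^2. \tag{11}$$

### 5.2 Case A: $u\ge\omega\sigma$

Partition $O$ into $k$ groups according to cost rank modulo $k$. Each group costs at least $c_k+c_{2k}+\cdots\ge T/k$. By submodularity, some group $Z$ has $f(Z\mid O\setminus Z)\le1/k$. So $O'=O\setminus Z$ satisfies

$$f(O')\ge f(O)-1/k,\qquad c(O')\le K-u/k.$$

Let $B$ be the least integer power of two with $B\ge u$. It lies in $[\omega\sigma,\sigma]$, so the advice can specify it. Let $H$ consist of the items of $O'$ of rank below $k$ in $O$, and let $L=O'\setminus H$. Then $c(L)\le B$.

Lemma 3 gives a set of value at least $f(O)/2-O(1/k)$. By (11), its cost is at most

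$$K-\frac uk+\frac u{k^2}+\frac{4u}{k^2}\le K.$$

The memory is $\mathrm{poly}(k)+O(\sigma)$.

### 5.3 Case B: $u<\omega\sigma$ and $\sigma=1$

Here $T<1$, so $|O|<k$. The case $O=\emptyset$ is trivial. If $|O|=1$, one single step with cap $K$ suffices.

Otherwise let $o,o'$ be the last two items of $O$ to arrive. Make single steps for all the earlier items, obtaining $S$. By submodularity and (1),

$$f(S+o)+f(S+o')\ge f(S)+f(S+o+o')\ge f(O)-k\delta.$$

Make one more single step, for whichever of $o,o'$ gives the larger term on the left. The resulting value is at least $f(O)/2-O(1/k)$. We omitted an item of cost at least 1, so by (11) the result is feasible. The memory is $\mathrm{poly}(k)$.

### 5.4 Case C: $u<\omega\sigma$ and $\sigma>1$

By the minimality of $\sigma$, we have $d^*>\sigma/2$. Consider the $k$ disjoint intervals $[\gamma/k^4,\gamma)$ with $\gamma=\frac\sigma2k^{-4a}$ and $a=0,\dots,k-1$. There are only $k-1$ gaps, so one of these intervals contains no gap. The advice specifies its $\gamma$. Note that

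$$u<\omega\sigma\le2\gamma/k^4.$$

At least three gaps are at least $\gamma$. Let $j$ be the largest index with $d_j\ge\gamma$. Let $H$ consist of the $j$ most expensive items of $O$, and let $L=O\setminus H$.

*The cheap items.* All gaps after $d_j$ are below $\gamma/k^4$, so $c_{j+1}\le u+\gamma/k^3$. Hence

$$c(L)\le kc_{j+1}+T\le\gamma/k.$$

Throughout the stream, the thread maintains a set $W$, initially empty. It adds $e$ to $W$ whenever $f(e\mid W)\ge4c(e)/\gamma$. Since $f\le1$, we always have $c(W)\le\gamma/4$, and so $|W|\le\sigma$. At the end, $f(L\mid W)\le4c(L)/\gamma\le4/k$. Therefore

$$f(H\cup W)\ge f(O)-4/k.$$

*The expensive items.* Every item of $H$ costs at least $\gamma$. Two gaps of size at least $\gamma$ occur before index $j$, and they split $H$ into three nonempty levels. Caps in different levels differ by at least $\gamma-\theta\sigma\ge\gamma/2$.

In parallel with building $W$, the thread runs Lemma 4 with parameter $\gamma/2$. It outputs $Y\cup W$ for each set $Y$ produced. For one of these sets,

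$$f(Y\cup W)\ge f(O)/2-O(1/k),$$

and, by (11),

$$c(Y\cup W)\le c(H)+\frac{\omega\sigma}{k^2}-\frac\gamma2+\frac\gamma4\le K.$$

The three cases are exhaustive, which proves property 3. In each case the thread meets the bounds of property 2 for every advice. This proves Proposition 2, and with it Theorem 1. ∎

## 6. Remaining questions

The optimal single-pass ratio for a knapsack constraint is 1/2, the same as for a cardinality constraint. This paper does not determine whether 1/2 can be reached with polynomial dependence on $1/\varepsilon$, with polylogarithmically many queries per item, or with queries to feasible sets only.
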